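# Ghost-free dual amplitudes for forward πN scattering with prescribed resonances and Regge couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward $\pi N$ scattering is often modelled by adding baryon resonances to Reggeized $\rho$ and $f_2$ exchanges. We replace this model by a finite sum of Euler beta functions and determine when it can be free of ghosts. The input is the $\pi NN$ coupling, any finite list of baryons with their elastic widths, and polynomial $\rho$ and $f_2$ Regge residues. The amplitude reproduces this input exactly, is crossing symmetric, and satisfies the finite energy sum rules of every order. We prove that all widths, at every mass, spin, parity and isospin, can be made nonnegative if the leading non-flip residue exceeds $\sqrt t$ times the flip residue for $t\ge0$. The same inequality, with equality allowed, is necessary. For Lagrangian couplings the criterion reduces to one sharp bound on the $f_2NN$ vertex. The construction uses baryon trajectories steeper than the meson trajectories. No fit to data is made.

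## I. INTRODUCTION

Pion–nucleon scattering is dominated by $N^*$ and $\Delta$ resonances below about 2 GeV and by Regge exchanges at higher energies. The finite energy sum rules [1] show that the resonances build up the exchanges on average. An amplitude for both regions should therefore contain the same dynamics only once. It should also be free of ghosts, that is, of resonances with negative width.

Kong and Yu [2] described forward $\pi N$ scattering by Reggeized Born terms, with the aim of testing whether Lagrangian couplings are consistent between low and high energies. They added Breit–Wigner terms in the $s$ channel and expected the double counting to be small. Their amplitude does not enforce crossing or the sum rules. Mathieu *et al.* [3] matched partial waves to Regge fits numerically through the sum rules. Stamen *et al.* [4] constructed an amplitude for all energies, for spinless particles.

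Veneziano-type amplitudes [5] satisfy the sum rules identically and were soon applied to $\pi N$ scattering [6–8]. To our knowledge, none of these models has been shown to be ghost-free. Positivity at all mass levels is proved for string amplitudes [9–11]. Recent searches over sums of beta functions treat spinless particles and impose positivity numerically [12,13]. We share with Ref. [13] the idea of combining terms of different slopes on commensurate lattices of poles, so that only their sum needs to be positive.

In this paper we answer the consistency question of Ref. [2] within the dual framework. We give a condition on the Regge residues that is necessary and, up to its boundary, sufficient for a ghost-free dual $\pi N$ amplitude to exist. The hadron masses are physical and the low-lying baryon spectrum is arbitrary. The trajectories, the scale $s_0$ and the $\rho$ and $f_2$ couplings of Ref. [2] are covered.

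Section II introduces the building blocks and relates them to the $\rho$ couplings. Section III derives the necessary condition, states the main theorem and constructs the Regge terms. Section IV adds the baryons and completes the proof. Section V summarizes the results and their limits. Two positivity lemmas are proved in the Appendices.

## II. CHARGE EXCHANGE SCATTERING

### A. General features

We write $\mathcal M=\bar u(p')[A+\gamma\cdot Q\,B]u(p)$, where $Q$ is the average of the pion four-momenta. The nucleon and pion masses are $M$ and $\mu$, and $\nu=(s-u)/4M$. In the c.m. frame $W=\sqrt s$, the momentum is $k$, the nucleon energy is $E$, and $z=1+t/2k^2$.

Charge exchange is given by $-\sqrt2\,\mathcal M^-$ and elastic $\pi^\pm p$ scattering by $\mathcal M^+\mp\mathcal M^-$. The amplitudes of $s$-channel isospin $I$ are $\mathcal M^I=\mathcal M^++c_I\mathcal M^-$, with $c_{1/2}=2$ and $c_{3/2}=-1$. Crossing symmetry holds automatically if

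$$
A^\pm=a^\pm(s,t)\pm a^\pm(u,t),\qquad B^\pm=b^\pm(s,t)\mp b^\pm(u,t).\tag{1}
$$

The residue at a pole $s_R$ means the coefficient of $1/(s_R-s)$. For each isospin, the residues of $A$ and $B$ have the standard expansion [14]

$$
\begin{aligned}
\mathcal N\equiv 2MA+(s-M^2-\mu^2)B&=\sum_l (F_{l+}+F_{l+1,-})(P'_{l+1}-P'_l),\\
2EA+2M(W-E)B&=\sum_l (F_{l+}-F_{l+1,-})(P'_{l+1}+P'_l).
\end{aligned}\tag{2}
$$

With $X_l=\frac12\int_{-1}^1 XP_l\,dz$, the inverse is

$$
F_{l\pm}=(E+M)\big[A_l+(W-M)B_l\big]+(E-M)\big[(W+M)B_{l\pm1}-A_{l\pm1}\big].\tag{3}
$$

A resonance of spin $l\pm\frac12$ has $F_{l\pm}=8\pi s\,\Gamma_{\rm el}/k$. An amplitude is *ghost-free* if all $F^I_{l\pm}\ge0$ at every pole above threshold. The $u$ channel then follows by crossing.

### B. Regge description

**• Towers**

Let $\alpha(t)=\alpha_0+\alpha't$ and $x=(s-s_1)/s_0$. For real polynomials $\varphi^\pm_{A}(t,v)$ and $\varphi^\pm_{B}(t,v)$, we call the following a *tower*:

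$$
\begin{pmatrix}a^\pm\\ b^\pm\end{pmatrix}
=\int_0^1dy\;y^{-x-1}(1-y)^{-\alpha(t)}
\begin{pmatrix}s\,\varphi^\pm_A(t,1-y)\\ \varphi^\pm_B(t,1-y)\end{pmatrix}.\tag{4}
$$

A monomial $v^j$ gives the beta function $\mathsf B(-x,j+1-\alpha)$. Its $t$-channel poles lie at the integers $\alpha\ge j+1$ and have residues polynomial in $s$.

The $s$-channel poles lie at $s_m=s_1+ms_0$ with $m\ge0$, so the baryon trajectories have slope $1/s_0$. Their residues are the Taylor coefficients

$$
A=s_0s_m\,[y^m](1-y)^{-\alpha}\varphi_A(t,1-y),\qquad
B=s_0\,[y^m](1-y)^{-\alpha}\varphi_B(t,1-y).\tag{5}
$$

These are polynomials in $t$ of degree at most $m+{\rm const}$.

Define $\beta_{A,B}(t)=\varphi_{A,B}(t,0)$ and $\beta_N=\beta_B+2M\beta_A$. For large $s$ off the real axis, Stirling's formula gives

$$
A^\pm\simeq s\,\beta^\pm_A\,\mathcal R^\pm,\qquad B^\pm\simeq\beta_B^\pm\,\mathcal R^\pm,\tag{6}
$$

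$$
\mathcal R^\pm=-\frac{\pi\,(e^{-i\pi\alpha}\pm1)}{\Gamma(\alpha)\sin\pi\alpha}\Big(\frac s{s_0}\Big)^{\alpha-1}\qquad({\rm Im}\,s>0).\tag{7}
$$

By Eq. (2), $\beta_N$ is the helicity non-flip residue and $\beta_A$ is the flip residue.

**• Sum rules**

Let $R_m(\alpha)=(\alpha)_m/m!$, where $(\alpha)_m$ is the rising factorial. Then

$$
\sum_{m=0}^NR_m(\alpha)=R_N(\alpha+1),\qquad mR_m(\alpha)=\alpha R_{m-1}(\alpha+1).\tag{8}
$$

Every moment of the residues is therefore a finite sum of ratios of gamma functions. Its expansion at large $N$ contains only Regge powers. Any finite sum of beta functions thus obeys the finite energy sum rules of all orders at every $t$, and nothing is counted twice.

**• $\rho$ exchange**

The vertices of Ref. [2] give the pole terms

$$
B^-=\frac{2g_{\rho\pi\pi}(g^v_{\rho NN}+g^t_{\rho NN})}{m_\rho^2-t},\qquad
A^-=-\frac{2g_{\rho\pi\pi}g^t_{\rho NN}\,\nu}{m_\rho^2-t}.
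$$

Near $\alpha=1$ we have $\mathcal R^-\to2/[\alpha'(m_\rho^2-t)]$. Hence

$$
\beta_N^-(m_\rho^2)=\alpha' g_{\rho\pi\pi}g^v_{\rho NN},\qquad
2M\beta_A^-(m_\rho^2)=-\alpha' g_{\rho\pi\pi}g^t_{\rho NN}.\tag{9}
$$

With these values held constant, Eq. (6) is the high-energy limit of the Reggeized $\rho$ exchange of Ref. [2].

## III. ELASTIC SCATTERING

### A. General features

Positivity restricts the Regge residues at $t>0$. The first step is an inequality of the type known for transversity amplitudes [15]. Put $z=\cosh\chi$ with $\chi>0$. We have

$$
P'_{l+1}(z)=\sum_{j=0}^l R_j(\tfrac32)R_{l-j}(\tfrac32)\,e^{(l-2j)\chi},
$$

and $R_j(\frac32)$ increases with $j$. So $P'_{l+1}\ge e^\chi P'_l$, which is equivalent to

$$
\tanh(\chi/2)\,(P'_{l+1}+P'_l)\le P'_{l+1}-P'_l .
$$

Since $\tanh^2(\chi/2)=t/(t+4k^2)$, nonnegative $F_{l\pm}$ in Eq. (2) imply

$$
\sqrt t\;\big|2EA+2M(W-E)B\big|\le\sqrt{t+4k^2}\;\mathcal N.\tag{10}
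$$

At fixed $t>0$ and large $s$, this inequality and the definition of $\mathcal N$ give $A=O(\mathcal N)$ and $B=O(\mathcal N/s)$. Equation (10) then becomes

$$
\sqrt t\,|A|\le[1+O(1/s)]\,(2MA+sB).
$$

We sum over the poles up to a large energy, where the sum rules replace the residues by the imaginary part of Eq. (6). For the leading trajectory this yields

$$
\beta^I_N(t)\ge\sqrt t\;|\beta^I_A(t)|,\qquad t\ge0.\tag{11}
$$

The argument is not limited to beta functions. It applies to any absorptive part with nonnegative partial waves whose expansion converges at that $t$ and whose energy average follows Eq. (6).

### B. Regge description

Let $\alpha_\rho$ and $\alpha_f$ be linear trajectories of common slope $\alpha'$, with $0<\alpha_\rho(0)\le\alpha_f(0)<1$. Equation (6) is now understood with $\alpha=\alpha_f$ for the $+$ amplitudes and $\alpha=\alpha_\rho$ for the $-$ amplitudes.

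**Theorem.** *Assume $0<\alpha's_0<1$. Let $\beta^\pm_{A,B}$ be real polynomials such that, for all $t\ge0$,*

$$
\begin{aligned}
\beta_N^+&>\sqrt t\,|\beta_A^+| &&\text{if }\alpha_f>\alpha_\rho,\\
\beta_N^I&>\sqrt t\,|\beta_A^I|\quad(I=\tfrac12,\tfrac32)&&\text{if }\alpha_f=\alpha_\rho .
\end{aligned}\tag{12}
$$

*Fix $g_{\pi NN}$, an energy $\Lambda>M+\mu$, and any finite list of $N^*$ and $\Delta$ states with masses in $(M+\mu,\Lambda]$ and positive elastic widths. Then there is an amplitude of the form (1), given by a finite sum of beta functions with polynomial coefficients, with these properties:*

1. *Its $s$-channel poles with $W\le\Lambda$ are exactly the nucleon and the listed baryons, with the given couplings.*
2. *At fixed $t$ it obeys Eq. (6) up to lower powers of $s$. Its $\rho$ and $f_2$ poles carry the couplings fixed by $\beta^\pm_{A,B}$.*
3. *It is ghost-free.*

*Conversely, every ghost-free dual amplitude obeying Eq. (6) satisfies Eq. (12) with $\ge$ in place of $>$.*

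The converse is Eq. (11). The rest of the proof occupies the next two items and Sec. IV.

**• Removing the ghosts**

Call a tower *admissible* if, for each isospin, the following hold with $d=\deg\beta_N^I$:

- $\beta_N^I>\sqrt t\,|\beta^I_A|$ for all $t\ge0$;
- $\varphi^I_B$ has degree at most $d$ in $t$, and $\varphi^I_A$ has degree at most $d-1$.

An admissible tower may have ghosts, but their size falls exponentially with the level.

**Lemma 1.** *For an admissible tower with $\alpha_0>0$ and $0<\alpha's_0<1$, there are $c,C_1>0$ such that $F^I_{l\pm}(s_m)\ge-C_1e^{-cm}$ for all $l$ and all $s_m$ above threshold.*

We cover these ghosts with a term on a lower trajectory $\alpha_X$. Take $\alpha_X=\alpha_\rho$ if $\alpha_f>\alpha_\rho$, and $\alpha_X=\alpha_\rho-\frac12\alpha_\rho(0)$ otherwise. A *background* is a term with $a^\pm=b^-=0$ and

$$
b^+=C_0\,(C+\alpha't)^D\;\mathsf B\!\left(-h\,\frac{s-s_*}{s_0},\;1-\alpha_X(t)\right),\qquad C_0>0.\tag{13}
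$$

It contributes only to $B^+$, where it grows as $s^{\alpha_X-1}$ and is subleading. Its pole at $\alpha_X=1$ has a residue independent of $s$ and cancels in Eq. (1). Its first $t$-channel pole is thus at $\alpha_X=2$, above the $f_2$.

**Lemma 2.** *Given $s_*>(M+\mu)^2$, $c>0$ and $d'\ge0$, there are $C$ and positive integers $D,h$ such that every residue of Eq. (13) has nonnegative Legendre coefficients. At $s=s_*+ns_0$ with $n\ge2$, the coefficients with $l\le n+d'$ exceed $C_0C_2e^{-cn}$ for some $C_2>0$.*

The lemmas are proved in Appendices A and B.

**Proposition.** *Take a tower as in Lemma 1, and let $s_*>(M+\mu)^2$ differ from $s_1$ by an integer multiple of $s_0$. There is a ghost-free background whose addition makes all widths at $s\ge s_*+2s_0$ nonnegative.*

*Proof.* At $s=s_*+ns_0$ the residues of the tower have degree at most $n+d'$, for some fixed $d'$. Only $F_{l+}$ and $F_{l+1,-}$ with $l\le n+d'$ can be nonzero, and by Lemma 1 they exceed $-{\rm const}\cdot e^{-cn}$.

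The background has $A=0$ and the same $B$ in both isospins. By Eq. (3) it is ghost-free, and it adds at least ${\rm const}\cdot B_l$ to both $F_{l+}$ and $F_{l+1,-}$. Apply Lemma 2 with the same $c$ and $d'$, and take $C_0$ large. ∎

**• The leading towers**

Choose $s_*>\Lambda^2$ and $s_1=s_*+2s_0$.

If $\alpha_f=\alpha_\rho$, take one tower with $\varphi^\pm_{A,B}=\beta^\pm_{A,B}$. It is admissible by Eq. (12), because that inequality also forces $\deg\beta^I_A<\deg\beta^I_N$.

If $\alpha_f>\alpha_\rho$, take two towers. The first lies on $\alpha_f$ and has $\varphi^+_{A,B}=\beta^+_{A,B}$ and $\varphi^-_{A,B}=0$. The second lies on $\alpha_\rho$ and has

$$
\varphi^-_{A,B}=\beta^-_{A,B},\qquad\varphi_A^+=0,\qquad\varphi^+_B=C'(1+t)^d,
$$

with $t$ in GeV². The first is admissible by Eq. (12), and the second is admissible for large $d$ and $C'$. The extra term in $B^+$ is subleading and has no pole below $\alpha_\rho=2$.

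Adding backgrounds gives a ghost-free amplitude with property 2 and no $s$-channel pole at $W\le\Lambda$.

**• Tensor meson $f_2$ exchange**

We use the vertices of Ref. [2], with $P=(p+p')/2$ and the overall sign chosen so that positive couplings are attractive. The spin-2 pole is

$$
B^+=\frac{16g_{f_2\pi\pi}\,g^{(1)}_{f_2NN}\,\nu}{m_{f_2}(m_{f_2}^2-t)},\qquad
A^+=\frac{16g_{f_2\pi\pi}\,g^{(2)}_{f_2NN}\,\nu^2+O(\nu^0)}{m_{f_2}(m_{f_2}^2-t)}.
$$

Near $\alpha=2$ we have $\mathcal R^+\to2s/[s_0\alpha'(m_{f_2}^2-t)]$. At the pole, therefore,

$$
\big(\beta_B^+,\;2M\beta_A^+\big)=\frac{4\alpha's_0\,g_{f_2\pi\pi}}{Mm_{f_2}}\,\big(g^{(1)}_{f_2NN},\;g^{(2)}_{f_2NN}\big).\tag{14}
$$

Since $\mathcal M^+=\frac13\mathcal M^{1/2}+\frac23\mathcal M^{3/2}$, Eq. (11) also holds for the $+$ residues. At $t=m_{f_2}^2$ it reads

$$
g_{f_2\pi\pi}\big(g^{(1)}_{f_2NN}+g^{(2)}_{f_2NN}\big)\ \ge\ \frac{m_{f_2}}{2M}\,\big|g_{f_2\pi\pi}\,g^{(2)}_{f_2NN}\big| .\tag{15}
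$$

For $g_{f_2\pi\pi}g^{(1)}_{f_2NN}>0$ this means

$$
\frac{g^{(2)}_{f_2NN}}{g^{(1)}_{f_2NN}}\ge-\frac{2M}{2M+m_{f_2}}\approx-0.60 .
$$

**Corollary.** *If Eq. (15) holds strictly, these $f_2$ couplings occur in a ghost-free dual amplitude together with any $\rho$ couplings, any $g_{\pi NN}$ and any list of baryons as in the Theorem.*

*Proof.* Take $\beta_A^+$ constant and $\beta_N^+(t)=\beta_N^+(m_{f_2}^2)\,(t+m_{f_2}^2)/2m_{f_2}^2$. Since $t+m_{f_2}^2\ge2m_{f_2}\sqrt t$, the first line of Eq. (12) holds.

For degenerate trajectories, also take $\beta^-_{A,B}$ linear, equal to Eq. (9) at $m_\rho^2$ and zero at $m_{f_2}^2$. The second line of Eq. (12) then holds near $m_{f_2}^2$. Adding a large multiple of $(t-m_{f_2}^2)^2$ to $\beta_N^+$ makes it hold for all $t\ge0$. ∎

Table I lists the residues implied by the couplings of Ref. [2]. There $\alpha's_0=0.9$ and $\alpha_f>\alpha_\rho$, so the Theorem applies with these residues held constant.

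**Table I.** Residues from Eqs. (9) and (14), in GeV⁻², for $s_0=1$ GeV², $M=0.939$ GeV and $m_{f_2}=1.275$ GeV.

| Meson | Trajectory | $\pi\pi$ coupling | $NN$ couplings | $\beta_N$ | $2M\beta_A$ |
|---|---|---|---|---|---|
| $\rho$ | $0.46+0.9t$ | 5.95 | 2.6, 9.62 | 13.9 | −51.5 |
| $f_2$ | $0.53+0.9t$ | 4.5 | 6.45, 0 | 87 | 0 |

Equation (11) also excludes two common choices.

- The spin-2 propagator of Ref. [2] contains $1/\Gamma(\alpha_f-1)$. With its signature factor, it corresponds to $\beta_B^+\propto\alpha_f(t)-1$, which is negative at $t=0$. It cannot be dual to resonances of positive width, and the factor $1/\Gamma(\alpha_f)$ of Eq. (7) corrects this.
- For exactly degenerate trajectories, constant residues are impossible if $g_{\rho\pi\pi}g^t_{\rho NN}\neq0$. The right side of Eq. (11) then grows as $\sqrt t$ for at least one isospin.

**• Pomeron exchange**

A helicity-conserving Pomeron is a tower whose only nonzero polynomial is a positive constant $\varphi_B^+$. It is admissible with $d=0$. Lemma 1 holds for any positive intercept and any slope below $1/s_0$, including the trajectory $1.06+0.12t$ of Ref. [2].

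The Pomeron can therefore be added, with its own background and first pole above $\Lambda$, without creating ghosts. Equation (15) remains necessary, because this trajectory is below 2 at $t=m_{f_2}^2$.

## IV. BARYON RESONANCES BELOW $W=\Lambda$

Each listed baryon fixes polynomial residues $A_R(t)$ and $B_R(t)$ in one isospin through Eq. (2). The nucleon has $I=\frac12$, $A_R=0$ and $B_R=3g_{\pi NN}^2$.

We give each state its own tower on the trajectory $\alpha_X$, with $s_1$ equal to its squared mass. Choose $n\ge2$ such that $s_*=s_1+(n-2)s_0>\Lambda^2$. In the isospin of the state, set

$$
\begin{pmatrix}\varphi_A\\ \varphi_B\end{pmatrix}(t,1-y)
=\frac{1-y}{s_0}\,\Big[(1-y)^{\alpha_X(t)-1}\Big]_{<n}
\begin{pmatrix}A_R(t)/s_1\\ B_R(t)\end{pmatrix},\tag{16}
$$

and take zero in the other isospin. Here $[\cdots]_{<n}$ is the Taylor polynomial in $y$ of degree $n-1$, whose coefficients are polynomials in $t$.

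Multiplying Eq. (16) by $(1-y)^{-\alpha_X}$ leaves a constant in $y$ plus $O(y^n)$. By Eq. (5), level $0$ has exactly the required residue and levels $1,\dots,n-1$ are empty. The factor $1-y$ makes the term subleading at large $s$ and removes the pole at $\alpha_X=1$.

Next add $y^n(1+t)^d$ to $\varphi_B^+$, with $d$ larger than the $t$-degrees in Eq. (16). The levels below $n$ are unchanged, and the pole at $\alpha_X=1$ again cancels in $B^+$. Now $\beta^I_A=0$ and $\beta_N^I=(1+t)^d$, so the tower is admissible. The Proposition removes all its ghosts without adding poles at $W\le\Lambda$.

Finally, add these terms, one for each state, to the amplitude of Sec. III. They supply property 1 and preserve property 2. The sum is ghost-free because each term is. This proves the Theorem. ∎

**• Low-energy theorems**

Add one more admissible tower on $\alpha_X$, starting above $\Lambda^2+2s_0$, with $\varphi_A^+=c_1v$, $\varphi_B^-=c_2v$ and $\varphi_B^+=1+t$. At the Cheng–Dashen point $s=u=M^2$, $t=2\mu^2$, it shifts $A^+$ and $B^-$ by nonzero multiples of $c_1$ and $c_2$. Its background changes only $B^+$.

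The Born-subtracted values of $A^+$ and $A^-/\nu+B^-$ at this point are therefore free. They can be fixed by the $\sigma$ term and the Adler–Weisberger relation.

**• Finite widths**

The constants in the two lemmas can be chosen uniformly when $s_1$ ranges over a bounded interval and the degrees and coefficients of $A_R,B_R$ stay bounded. One may then integrate the terms above over $s_1$, as in Martin's smoothing of the Veneziano amplitude [16].

In this way any nonnegative absorptive part below $\Lambda$ can be prescribed, provided that ${\rm Im}\,A$ and ${\rm Im}\,B$ are polynomials in $t$ of bounded degree with bounded coefficients. The amplitude then has cuts and keeps its Regge behavior and positivity.

## V. SUMMARY AND CONCLUSIONS

We have constructed dual $\pi N$ amplitudes that contain a prescribed nucleon pole, prescribed low-lying baryons and prescribed $\rho$ and $f_2$ Regge terms. They are crossing symmetric, satisfy all finite energy sum rules, and have nonnegative widths at every level.

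Up to its boundary, Eq. (12) is the exact condition for such an amplitude to exist. At the level of Lagrangian couplings only Eq. (15) survives, and the couplings of Ref. [2] satisfy it. Duality and positivity in this reaction alone do not relate $g_{\pi NN}$ or the baryon widths to the $\rho$ and $f_2$ couplings.

The result has three main limitations.

- It is an existence theorem. The auxiliary terms have not been optimized and may be large at accessible energies. We claim no description of data, and we have omitted the $\sigma$, $\omega$, $\rho'$ and cut terms of Ref. [2].
- As in other narrow-resonance models, only the positivity part of unitarity is imposed. The upper bound on partial waves and factorization with other reactions are not.
- The baryon trajectories are steeper than the meson trajectories, and much steeper in the backgrounds. As a result the amplitude grows exponentially for $t\to+\infty$ at fixed $u$, outside the physical region of $\pi N$ scattering. We have not obtained the Theorem for a universal slope.

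## APPENDIX A: PARTIAL WAVES OF A TOWER AT HIGH MASS

We prove Lemma 1 for one isospin. It suffices to treat large $m$. We use units with $\alpha'=1$, so that $s_0<1$.

**1. Spin structure.** Let $\boldsymbol\Delta=\mathbf p-\mathbf p'$ in the c.m. frame, so that $t=-\boldsymbol\Delta^2$. Between the spinors, $\gamma\cdot Q=W\gamma^0-M$. The Dirac equation also gives $2E\,\bar u'u=u'^\dagger(2M+\boldsymbol\gamma\cdot\boldsymbol\Delta)u$. Hence

$$
2E\mathcal M=u'^\dagger\big[\mathcal N+(A-MB)\,\boldsymbol\gamma\cdot\boldsymbol\Delta\big]u .
$$

If $\mathcal N$ and $A-MB$ are Fourier transforms of real radial functions $V_N$ and $V_D$, then

$$
2E\mathcal M=\int d^3r\;e^{i\boldsymbol\Delta\cdot\mathbf r}\;u'^\dagger\big[V_N+i\boldsymbol\gamma\cdot\nabla V_D\big]u.\tag{A1}
$$

The $F_{l\pm}$ are the eigenvalues of $\mathcal M/4\pi$ as an operator on the direction and spin of the nucleon. The phase in Eq. (A1) factorizes between the initial and final states. The matrix is Hermitian, with eigenvalues $V_N\pm|V_D'|$. So every point with $V_N\ge|V'_D|$ contributes a nonnegative operator.

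A contribution that is exponentially small in $m$ at all physical angles changes the eigenvalues by an exponentially small amount. Such contributions may be dropped.

**2. Contour representation.** Omit the positive factor $s_0s_m$. Cauchy's formula with $v=1-y$ turns Eq. (5) into

$$
\mathcal N=\frac1{2\pi i}\int_H dv\,(1-v)^{-m-1}v^{-\alpha_0-t}\varphi_N(t,v),\tag{A2}
$$

where $H$ is the Hankel contour around the negative axis. The same formula holds for $A-MB$ with $\varphi_D$ in place of $\varphi_N$. Here

$$
\varphi_N=2M\varphi_A+\Big(1-\frac{M^2+\mu^2}s\Big)\varphi_B,\qquad \varphi_D=\varphi_A-\frac Ms\varphi_B .
$$

In the physical region $0\le-t\le s_m\le\vartheta m$ for some $\vartheta<1$, which justifies the deformation to $H$.

Fix a small $\delta>0$. On the part of $H$ with $|v|>\delta$ we have $|v^{-\alpha_0-t}|\le\delta^{-\alpha_0}(1+|v|)^{\vartheta m}$. That part is bounded by a power of $m$ times $(1+\delta)^{-(1-\vartheta)m}$, and we drop it.

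For $|v|\le\delta$, the variable $w=-\log v$ has positive real part. Then $v^{-t}$ is the Fourier transform of $(4\pi w)^{-3/2}e^{-r^2/4w}$. The functions $V_{N}$ and $V_D$ are obtained by applying $\varphi_{N,D}(\nabla^2,v)$ to

$$
K(v)=(1-v)^{-m-1}v^{-\alpha_0}(4\pi w)^{-3/2}e^{-r^2/4w}
$$

and integrating over $v$. Each $\nabla^2$ produces $(r/2w)^2$, and $\partial_r$ produces $-r/2w$. All other terms have a lower power of $r/w$ and at least one extra factor $1/w$.

**3. Saddle point.** Define $v_0$, $w_0=-\log v_0$ and $\kappa=r/2w_0$ by

$$
\eta\equiv\frac{(m+1)v_0}{1-v_0}=\alpha_0+\kappa^2 .\tag{A3}
$$

Let $r_*$ be the value of $r$ at $v_0=\delta$. By continuity, every $r\le r_*$ has a solution $v_0\le\delta$. We take the contour to be the circle $|v|=v_0$ together with the two rays $v=-v_0\rho$, $1\le\rho\le\delta/v_0$. Put $\epsilon=1/\log(1/\delta)$.

On the circle, $v=v_0e^{i\theta}$ and $w=w_0-i\theta$. Taylor expansion and Eq. (A3) give

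$$
\log\frac{K(v)}{K(v_0)}=\eta\,(e^{i\theta}-1-i\theta)+O\big(\epsilon\eta\theta^2+\epsilon|\theta|\big).\tag{A4}
$$

On the rays, for small $\delta$, we have

$$
\Big|\frac{1-v_0}{1-v}\Big|^{m+1}\le e^{-\eta(1+\rho)/2},\qquad
{\rm Re}\,\frac1w\ge\frac{w_0}{w_0^2+\pi^2},\qquad
\Big|\frac{w_0}w\Big|\le\rho .
$$

The second bound shows that the Gaussian grows by at most $e^{\pi^2\epsilon\eta}$. Therefore

$$
|K(v)/K(v_0)|\le\rho^{3/2}e^{-\eta\rho/2}.\tag{A5}
$$

Setting $v=v_0\zeta$, we compare with the integral

$$
I(\eta)=\frac1{2\pi i}\int_Hd\zeta\;e^{\eta(\zeta-1)}\zeta^{-\eta}=\frac{\eta^{\eta-1}e^{-\eta}}{\Gamma(\eta)}\ \ge\ {\rm const}\cdot\eta^{-1/2}\qquad(\eta\ge\alpha_0).
$$

Since $\cos\theta-1\le-2\theta^2/\pi^2$, Eq. (A4) shows that the two integrals over the circle differ by $O(\epsilon\eta^{-1/2})$.

For $\eta$ above a large fixed number, the rays of both integrals contribute $O(e^{-\eta/2})$, which is negligible against $I(\eta)$. For $\eta$ below that number, $v_0\to0$ and $w_0\to\infty$ as $m\to\infty$. The integrands on the rays then converge to each other, and Eq. (A5) permits dominated convergence.

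It remains to include the polynomials. On the circle, $r/2w=\kappa[1+O(\epsilon)]$. On the rays, $|r/2w|\le\kappa\rho$, and $r/2w\to\kappa$ in the limit just taken. The coefficients of $\varphi_{A,B}$ differ from those of $\beta_{A,B}$ by $O(\delta)$. With $V_0=v_0K(v_0)I(\eta)>0$, we obtain

$$
\begin{aligned}
V_N&=V_0\big[\beta_N(\kappa^2)+o(1)\,(1+\kappa)^{2d}\big],\\
|V_D'|&=V_0\big[\kappa|\beta_A(\kappa^2)|+o(1)\,(1+\kappa)^{2d}\big].
\end{aligned}\tag{A6}
$$

Here $o(1)$ can be made arbitrarily small, uniformly for $r\le r_*$, by taking $\delta$ small and then $m$ large. The term $\varphi_B/s$ in $\varphi_D$ contributes $O((1+\kappa)^{2d+1}/s)$. It is included in the error because $\kappa^2\le2\delta(m+1)$.

Admissibility gives $\beta_N(\kappa^2)-\kappa|\beta_A(\kappa^2)|\ge{\rm const}\cdot(1+\kappa)^{2d}$ with a positive constant. Hence $V_N>|V_D'|$ for all $r\le r_*$.

**4. Large distances.** For $r>r_*$ we use the circle $|v|=\delta$. Let $w_\delta=\log(1/\delta)\ge4$ and $\eta_\delta=(m+1)\delta/(1-\delta)$. Then

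$$
|K|\le{\rm const}\cdot\exp\big(\eta_\delta-r^2/8w_\delta\big),\qquad
r_*^2/8w_\delta=\tfrac12w_\delta(\eta_\delta-\alpha_0)\ge2(\eta_\delta-\alpha_0).
$$

The region $r>r_*$ contributes at most a power of $m$ times $e^{-\eta_\delta}$ to Eq. (A1). This is exponentially small, which proves Lemma 1. ∎

## APPENDIX B: PARTIAL WAVES OF THE BACKGROUND

Put $\sigma=\alpha't=\lambda(z-1)$, where $\lambda=2\alpha'k^2$ and $2\lambda\le\alpha's$. Call a polynomial in $z$ *positive* if its Legendre coefficients are nonnegative. Products and derivatives of positive polynomials are positive, and $\sigma+\gamma$ is positive for $\gamma\ge\lambda$.

**1. The polynomial $(\sigma+\gamma)_n$ is positive if $\gamma\ge\frac32$ and $n\ge2\lambda-2$.**

Let $Q_n(y)=(y-\frac{n-1}2)_n$. Arkani-Hamed *et al.* proved that the superstring residue $Q_n(\frac{n+1}2z)$ has nonnegative partial waves in up to six spacetime dimensions (Ref. [9], Eq. (1.9) and Sec. 4.1). In particular it is positive in our sense.

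Taylor expansion about $\frac{n+1}2z$ shows that $Q_n(\lambda z+y_0)$ is positive for $\lambda\ge\frac{n+1}2$ and $y_0\ge0$. Now $(\sigma+\gamma)_n=Q_n(\lambda z+y_0)$ with $y_0=\gamma-\lambda+\frac{n-1}2$. For $\lambda>1$, both conditions hold at $n=\lceil2\lambda-2\rceil$, and each further factor $\sigma+\gamma+j$ is positive by itself. For $\lambda\le1$ every factor is positive.

**2. The polynomial $(\sigma+\gamma)\prod_j(\sigma+\gamma_j)$ is positive if $\gamma>0$, all $\gamma_j\ge2\lambda$, and $\sum_j1/\gamma_j\ge1/\gamma$.**

Put $\xi=(1+z)/2$, so that $\sigma=2\lambda(\xi-1)$. Then $G=\prod_j(\sigma+\gamma_j)=\sum_Nw_N\xi^N$ with $w_N\ge0$. The Legendre coefficients of $\xi^N$ are

$$
e_{N,l}=\frac1{N+1}\prod_{i=1}^l\frac{N+1-i}{N+1+i}.\tag{B1}
$$

They satisfy $e_{N+1,l}\ge\frac{N+1}{N+2}e_{N,l}$, with equality at $l=0$. Therefore

$$
[(\sigma+\gamma)G]_l\ \ge\ \sum_Nw_N\Big(\gamma-\frac{2\lambda}{N+2}\Big)e_{N,l},
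$$

again with equality at $l=0$. Both the bracket and the nonnegative ratio $e_{N,l}/e_{N,0}$ are nondecreasing in $N$. By Chebyshev's sum inequality, the sum is nonnegative for all $l$ if it is so for $l=0$.

With $\tau=-\sigma$, write $G=e^{-\tau/\gamma}H(\tau)$. The hypothesis makes $H$ nonincreasing on $[0,2\lambda]$. If $\gamma\ge2\lambda$, the $l=0$ integrand is nonnegative. Otherwise

$$
\int_0^{2\lambda}(\gamma-\tau)G\,d\tau\ \ge\ H(\gamma)\int_0^{2\lambda}(\gamma-\tau)e^{-\tau/\gamma}d\tau=2\lambda\gamma\,e^{-2\lambda/\gamma}H(\gamma)\ge0 .
$$

**3. Positivity at every level.** Let $\gamma_0=\alpha_X(0)\in(0,1)$. The residue of Eq. (13) at $s=s_*+ms_0/h$ is a positive multiple of $(\sigma+C)^D(\sigma+\gamma_0)_m/m!$. Choose

$$
C=\alpha'(s_*+s_0)+1,\qquad D=\lceil C\rceil\,\lceil C/\gamma_0\rceil .
$$

For $m\le h$ we have $2\lambda\le C$. The factors $\sigma+\gamma_0+j$ with $j\ge C$ are positive. There are at most $\lceil C\rceil$ others, and by step 2 each is made positive by $\lceil C/\gamma_0\rceil$ copies of $\sigma+C$.

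For $m>h$ we have $2\lambda\le Cm/h$. Put $J=\lceil Cm/h\rceil+2$. The product of the factors with $2\le j<J$ is positive by step 1. The factors with $j\ge J$ have $\gamma_0+j\ge2\lambda$.

Let $K_0=\lceil2e^{1/\gamma_0}\rceil$. Each block $K_0^iJ\le j<K_0^{i+1}J$ satisfies

$$
\sum_j\frac1{\gamma_0+j}\ge\log\frac{K_0}2\ge\frac1{\gamma_0}.
$$

By step 2, $D+2$ such blocks take care of the factors $j=0,1$ and the $D$ copies of $\sigma+C$. They use only indices $j<J_1=K_0^{D+2}J$. We have $J_1\le K_1m/h$, where $K_1=K_0^{D+2}(C+3)$ does not depend on $h$.

For $h>K_1$ the residue is therefore a product $XG$ of positive polynomials, with

$$
\deg X=D+J_1,\qquad G=\prod_{J_1\le j<m}\frac{\sigma+\gamma_0+j}{\gamma_0+j}.
$$

**4. Lower bound.** Take $m=nh$ with $n\ge2$, and $l\le n+d'$. A product $P_jP_l$ is a convex combination of the $P_i$ with $i\le j+l$. Hence

$$
(XG)_l\ \ge\ X(z{=}1)\,\min_{i\le K_2n}G_i,\qquad K_2=1+d'+D+K_1 .\tag{B2}
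$$

Since $G(z{=}1)=1$ and $(\gamma_0)_m/m!\ge\gamma_0/m$, we have $X(z{=}1)\ge{\rm const}\cdot C_0/m$.

Each factor of $G$ equals $p_j\xi+1-p_j$, with $p_j=2\lambda/(\gamma_0+j)\le1$. So the weights $w_N$ in $G=\sum w_N\xi^N$ are the distribution of a sum of independent Bernoulli variables. Its variance is at most its mean $\bar N$, and

$$
\bar N\ge2\lambda\log(h/2K_1).
$$

Because $\lambda\ge{\rm const}\cdot n$, we have $\bar N\ge Ln$, where $L\to\infty$ as $h\to\infty$.

Take $L\ge4K_2$. By Chebyshev's inequality, at least half of the weight lies at $N\ge\bar N/2\ge2K_2n$. For these $N$ and $i\le K_2n$, we use $(1-x)/(1+x)\ge e^{-3x}$ for $0\le x\le\frac12$ in Eq. (B1). This gives $e_{N,i}\ge e^{-3i^2/N}/(m+1)$, and so

$$
G_i\ \ge\ \frac{e^{-6K_2^2n/L}}{2(m+1)} .
$$

Choose $h$ so large that $6K_2^2/L<c$. The powers of $m=nh$ are then absorbed in the constant, and Eq. (B2) gives $(XG)_l\ge C_0C_2e^{-cn}$. This proves Lemma 2. ∎
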